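# Network games by contraction: A short proof of the Parise–Ozdaglar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parise and Ozdaglar showed that a bound on the spectral norm, the infinity norm or the minimum eigenvalue of a network gives the Jacobian of a network game monotonicity or P-function properties. They deduced that the Nash equilibrium exists and is unique, stable and Lipschitz in the data. We give a short, self-contained proof for the same class of games, including multidimensional and unbounded strategy sets. The Jacobian properties follow from the mean value theorem and the Cauchy–Schwarz inequality. In every case, the equilibrium is the fixed point of an explicit contraction. For scalar games of strategic substitutes, the proof needs fewer hypotheses than the original and gives global rather than local convergence.

## 1. Introduction

A household's contribution to a local public good, or a student's effort at school, depends on what a few others do. Network games describe such dependence by a weighted graph. A basic question is which graphs lead to a single equilibrium that the agents can find by responding to one another. For linear best responses, the answer involves the largest eigenvalue of the graph when actions are complements (Ballester et al., 2006) and the smallest when they are substitutes (Bramoullé et al., 2014).

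Parise and Ozdaglar (2019), henceforth PO, extended these answers to nonlinear costs and constrained vector strategies. Their main theorem (Table 2 and Theorems B.1–B.4 there) derives properties of the game Jacobian from conditions on the network. Their Table 1 lists the consequences for equilibrium. The proof establishes matrix properties of the derivative of the game Jacobian, transfers them to the nonlinear operator, and then invokes the existence theory of variational inequalities. Convergence requires three further arguments.

We prove every positive entry of both tables without the transfer results and without that existence theory. The main simplification concerns the hardest case, scalar substitutes with heterogeneous weights. There the game Jacobian need not be monotone, and the best response need not be a contraction in any norm. Two observations deal with this case.

1. An agent's weight on her neighbors enters the relevant inequality linearly, so only its two extreme values matter. These extremes are the same for all agents. Heterogeneity therefore disappears at the first step.
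2. The *damped* best response is a contraction in the norm of the matrix $2I+\theta G$, where $G$ is the network and $\theta$ measures the strength of interaction. One identity proves this, and it yields existence, uniqueness and global convergence together.

Table 1 compares the two proofs. The cases 2a–2d are those of Assumption 2 below.

| Conclusion | Argument in PO | Argument here |
|---|---|---|
| $P_\Upsilon$ condition (2a, 2b) | Two spectral arguments and a comparison theorem for Z-matrices | Select the agent with the largest weighted displacement |
| Block P-function (2b) | Transfer result of Scutari et al. (2014) | The same agent |
| Uniform P-function (2d) | Rescaling by inverse weights and the transfer theorem of their Appendix D | Extreme weights and Cauchy–Schwarz |
| Existence and uniqueness | Theorems on monotone and P-function variational inequalities | Banach's fixed point theorem |
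| Dynamics (2a, 2b) | Scutari et al. (2014) and diagonal stability of M-matrices | The contraction used for existence |
| Dynamics (2d) | Linearization and analysis of active constraints (local) | The contraction used for existence (global) |

*Table 1: The steps that are replaced.*

Our scope is the theorem under the network conditions. We do not revisit PO's counterexamples, their differentiability formula, or the versions of their convergence results for games outside those conditions.

Several papers treat parts of the theorem by other means. Allouch (2015) proves uniqueness and local stability for nonlinear public good games. Zenou and Zhou (2022) transform the equilibrium conditions of many nonlinear network games to obtain best response potentials. Arefizadeh and Nedić (2026) extend the existence theory using normal maps and generalized Jacobians. None of these constructions is needed here.

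The closest precedent for our second observation comes from neural networks. In case 2d, the best response dynamics form a firing-rate network with symmetric weights. Building on Kozachkov et al. (2022), Centorrino et al. (2023) prove that such networks contract, with an optimal rate. They use a metric defined by a matrix square root and a Schur complement argument. Gokhale et al. (2026) give general matrix inequalities for contraction metrics, and arXiv:2612.15707 proves global stability under a diagonal stability condition. Global convergence in case 2d can therefore also be deduced from that literature. Our contribution at this step is a metric that is affine in $G$ and can be checked by expanding a square.

The remaining ingredients are classical, and we prove them where they are used. Weighted maximum norms appear in Bertsekas and Tsitsiklis (1989) and, for games, in Scutari et al. (2014) and Bracale and Michailidis (2026). The projection argument for strongly monotone operators goes back to Lions and Stampacchia (1967). The two strong monotonicity bounds are PO's, written without their matrix calculus. Like PO, we follow Fukushima (1992) for the dynamics in case 2c and Dafermos (1988) for continuity.

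Sections 2 and 3 present the model and the basic estimate. Section 4 states the main theorem, and Sections 5–7 give its consequences for equilibrium. Section 8 concludes. Proofs not given in the text are in Appendices A–C.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm and $\|w\|_P^2=w^\top Pw$. The spectral norm of $G$ is $\|G\|_2$, and its largest absolute row sum is $\|G\|_\infty$. The vector of ones is $\mathbf 1$, the coordinate vectors are $e_i$, and $\Pi_{\mathcal X}$ is the Euclidean projection onto $\mathcal X$.

## 2. Network games

There are $N$ agents and an entrywise non-negative matrix $G\in\mathbb R^{N\times N}$ with zero diagonal. Agent $i$ chooses $x^i\in\mathcal X^i\subseteq\mathbb R^n$ to minimize $J^i(x^i,z^i(x))$, where $z^i(x)=\sum_jG_{ij}x^j$. Let $\mathcal X=\prod_i\mathcal X^i$.

**Assumption 1.** Each $\mathcal X^i$ is nonempty, closed and convex. Each $J^i$ is convex in $x^i$ and twice differentiable in $(x^i,z^i)$, and $\nabla_{x^i}J^i$ is Lipschitz in $(x^i,z^i)$.

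The *game Jacobian* $F$ has blocks $F^i(x)=\nabla_{x^i}J^i(x^i,z^i(x))$. Let $D^i(x)$ and $K^i(x)$ be the derivatives of $\nabla_{x^i}J^i$ with respect to $x^i$ and $z^i$, evaluated at $(x^i,z^i(x))$. The matrix $D^i(x)$ is symmetric. Put

$$\kappa_1^i=\inf_{x\in\mathcal X}\lambda_{\min}(D^i(x)),\qquad \kappa_2^i=\sup_{x\in\mathcal X}\|K^i(x)\|_2,\qquad \kappa_1=\min_i\kappa_1^i,\qquad \kappa_2=\max_i\kappa_2^i .$$

When $G$ is symmetric, put $\lambda=|\lambda_{\min}(G)|$.

**Assumption 2.** One of the following holds.

- **(2a)** $\alpha:=\kappa_1-\kappa_2\|G\|_2>0$.
- **(2b)** $\alpha:=\kappa_1-\kappa_2\|G\|_\infty>0$.
- **(2c)** $G=G^\top$ and $\alpha:=\kappa_1-\kappa_2\lambda>0$. For all $i$ and $x\in\mathcal X$, $K^i(x)=\tilde K(x)$, where $\tilde K(x)+\tilde K(x)^\top\succeq0$.
- **(2d)** $G=G^\top$ and $\alpha:=\kappa_1-\kappa_2\lambda>0$. Moreover $n=1$, and $K^i(x)\ge0$ for all $i$ and $x\in\mathcal X$.

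Cases 2c and 2d are the two variants of PO's minimum eigenvalue condition. In 2d they require $K^i(x)\ge\nu>0$ for the uniform conclusions and $K^i(x)>0$ for the non-uniform ones. Our hypothesis covers both.

Assumptions 1 and 2 are in force in all lemmas and theorems. In particular $\kappa_1>0$, and we set

$$\theta=\kappa_2/\kappa_1.$$

Each cost is strongly convex in the agent's own strategy, so agent $i$ has a unique best response $B^i(x)$ to each $x\in\mathcal X$. The Nash equilibria are the fixed points of $B=[B^i]_{i=1}^N$.

**Example 1 (A linear quadratic game, from PO).** Take four agents on the complete graph, with $\mathcal X^i=\mathbb R_{\ge0}$ and $J^i=\frac12(x^i)^2+(\frac12z^i-1)x^i$. Assumption 2d holds with $\kappa_1=\lambda=1$ and $\theta=\alpha=\frac12$. The best response $B^i=\max\{0,1-z^i/2\}$ exchanges the profiles $0$ and $\mathbf 1$. Hence $B$ is not a contraction in any norm.

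## 3. Variational inequalities and a one-agent estimate

By convexity, $x^i=B^i(x)$ if and only if

$$F^i(x)^\top(\xi-x^i)\ge0\qquad\text{for all }\xi\in\mathcal X^i. \tag{1}$$

Thus, for any $\gamma>0$, the equilibria are also the fixed points of $x\mapsto\Pi_{\mathcal X}(x-\gamma F(x))$.

For two profiles $x,y\in\mathcal X$, we use the following notation throughout:

$$w=x-y,\qquad v^i=\sum_jG_{ij}w^j,\qquad b=B(x)-B(y),\qquad p_i=(w^i)^\top\big(F^i(x)-F^i(y)\big).$$

**Definition 1.** Let $\eta>0$. With constant $\eta$, the operator $F$ is

- *strongly monotone* if $\sum_ip_i\ge\eta\|w\|^2$ for all $x,y\in\mathcal X$;
- a *uniform block P-function* if $\max_ip_i\ge\eta\|w\|^2$ for all $x,y\in\mathcal X$;
- a *uniform P-function* if $\max_h[w]_h[F(x)-F(y)]_h\ge\eta\|w\|^2$ for all $x,y\in\mathcal X$, where $h$ ranges over the $Nn$ scalar coordinates.

The next two conditions are intermediate steps in PO. We never use them, but we verify them because they are part of the theorem.

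**Definition 2.** A matrix $A$ is a *P-matrix* if every $u\ne0$ has an index $i$ with $u_i(Au)_i>0$. (This is equivalent to positivity of all principal minors; see Fiedler and Pták, 1962.)

- The *$P_\Upsilon$ condition* holds if every $D^i(x)\succ0$ and the matrix $\Upsilon$ with $\Upsilon_{ii}=\kappa_1^i$ and $\Upsilon_{ij}=-\kappa_2^iG_{ij}$ for $j\ne i$ is a P-matrix.
- For $n=1$, consider all matrices $A$ whose $i$th row is the $i$th row of $\nabla F$ at some point of $\mathcal X$, which may depend on $i$. The *uniform P-matrix condition* holds if there are $\eta,C>0$ such that, for every such $A$ and every $u\in\mathbb R^N$, some diagonal $H$ with $0\prec H\preceq CI$ satisfies $u^\top HAu\ge\eta\|u\|^2$.

One estimate controls both the game Jacobian and the best response.

**Lemma 1.** *For all $x,y\in\mathcal X$ and all $i$,*

$$p_i\ge\kappa_1\|w^i\|\big(\|w^i\|-\theta\|v^i\|\big),\qquad\qquad \|b^i\|\le\theta\|v^i\|. \tag{2}$$

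*Under Assumption 2d, also*

$$p_i\ge\kappa_1\min\big\{(w^i)^2,\ w^i(w^i+\theta v^i)\big\},\qquad\qquad b^i(b^i+\theta v^i)\le0. \tag{3}$$

*Proof.* Apply the mean value theorem to $t\mapsto(w^i)^\top F^i(y+tw)$. For some $\hat x\in\mathcal X$,

$$p_i=(w^i)^\top\big(D^i(\hat x)w^i+K^i(\hat x)v^i\big)\ge\kappa_1\|w^i\|^2+(w^i)^\top K^i(\hat x)v^i. \tag{4}$$

This gives the first inequality in (2). Under 2d, the right side is affine in the number $K^i(\hat x)\in[0,\kappa_2]$. It is therefore at least the smaller of its values at $0$ and $\kappa_2$, which is the first inequality in (3).

Now replace only $x^i$ and $y^i$ by $B^i(x)$ and $B^i(y)$. This turns $w^i$ into $b^i$ and, since $G_{ii}=0$, leaves $v^i$ unchanged. Adding the two conditions (1) shows that $p_i\le0$ for the new pair. The inequalities for $b^i$ follow from those just proved. ∎

## 4. Properties of the game Jacobian

The following theorem contains Theorems B.1–B.4 of PO and all positive entries of their Table 2.

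**Theorem 1.**

1. *Under 2a or 2c, $F$ is strongly monotone with constant $\alpha$.*
2. *Under 2a or 2b, the $P_\Upsilon$ condition holds.*
3. *Under 2d, $F$ is a uniform P-function with constant $\alpha/N^2$, every $\nabla F(x)$ is a P-matrix, and the uniform P-matrix condition holds.*
4. *In all four cases, $F$ is a uniform block P-function and a uniform P-function.*

The proof, in Appendix A, either sums over the agents or selects one of them. Under 2d, inequality (3) involves only the fixed matrix $I+\theta G$, and we select the agent who contributes most to its quadratic form.

Under 2a or 2b, we select the agent whose displacement is largest relative to her Katz–Bonacich centrality. In both cases the series $c=\sum_{k\ge0}(\theta G)^k\mathbf 1$ converges, with $c_i\ge1$ and $\theta Gc=c-\mathbf 1$. Put

$$\delta=1-\frac1{\max_ic_i}\in[0,1),\qquad |w|_c=\max_i\frac{\|w^i\|}{c_i}.$$

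Then, for blocks $w^j$ of any dimension,

$$\theta\|v^i\|\le\theta\sum_jG_{ij}\|w^j\|\le(c_i-1)\,|w|_c\le\delta c_i\,|w|_c. \tag{5}$$

## 5. Existence and uniqueness

**Theorem 2.** *The game has exactly one Nash equilibrium $x^\star$. It is the fixed point of a contraction $T:\mathcal X\to\mathcal X$, given as follows.*

1. *Under 2a or 2b, $T=B$, in the norm $|\cdot|_c$.*
2. *Under 2c, $T(x)=\Pi_{\mathcal X}(x-\alpha\ell^{-2}F(x))$, in the Euclidean norm, where $\ell>\alpha$ is a Lipschitz constant of $F$.*
3. *Under 2d, $T(x)=(1-\tau)x+\tau B(x)$, in the norm $\|\cdot\|_P$, where $P=2I+\theta G$ and $\tau=2/\|P\|_2$.*

*Proof.* In each case the fixed points of $T$ are the equilibria, and $\mathcal X$ is nonempty and closed. By Banach's theorem it suffices to check that $T$ is a contraction.

*Part 1.* Inequalities (2) and (5) give $|b|_c\le\delta|w|_c$.

*Part 2.* The projection is nonexpansive. Expanding the square and using Theorem 1, we get

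$$\|T(x)-T(y)\|^2\le\|w-\alpha\ell^{-2}(F(x)-F(y))\|^2\le(1-\alpha^2/\ell^2)\|w\|^2.$$

*Part 3.* Put $\varepsilon=\alpha/\kappa_1\in(0,1]$, so that $I+\theta G\succeq\varepsilon I$. The matrix $P$ is positive definite with diagonal entries $2$. Hence $0<\tau\le1$, and $T$ maps $\mathcal X$ into itself. Let $r=b-w$. Expanding both sides verifies the identity

$$r^\top Pw=b^\top(b+\theta Gw)-\|r\|^2-w^\top(I+\theta G)w. \tag{6}$$

The first term on the right is nonpositive by (3), so $r^\top Pw\le-\|r\|^2-\varepsilon\|w\|^2$. Also $\tau\|u\|_P^2\le2\|u\|^2$ for every $u$. Since $T(x)-T(y)=w+\tau r$, we obtain

$$\|T(x)-T(y)\|_P^2\le\|w\|_P^2-2\tau\|r\|^2-2\tau\varepsilon\|w\|^2+\tau^2\|r\|_P^2\le(1-\tau^2\varepsilon)\|w\|_P^2. \qquad ∎$$

**Example 1 (continued).** Here $\|P\|_2=7/2$. Moving a fraction $\tau=4/7$ of the way to the best response removes the cycle, and the iterates converge from every initial profile to $x^\star=\frac25\mathbf 1$.

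PO ask in their Section 4.2.3 whether any property in Definition 1 survives under the minimum eigenvalue condition when $n>1$ and the weights are heterogeneous. The next example shows that none does. Thus the extra hypotheses in 2c and 2d cannot be replaced by $K^i\succ0$.

**Example 2 (Two activities).** Take ten agents on the complete graph, with $\mathcal X^i=\mathbb R^2_{\ge0}$ and $J^i=\frac12\|x^i\|^2+(x^i)^\top K^iz^i$, where

$$K^i=\frac16\begin{bmatrix}1&-2\\-2&5\end{bmatrix}\quad(i\le5),\qquad K^i=\frac16\begin{bmatrix}5&-2\\-2&1\end{bmatrix}\quad(i>5).$$

Both matrices are positive definite, $\kappa_1=\lambda=1$, and $\kappa_2=(3+2\sqrt2)/6<1$. Let $x^i=e_1$ for $i\le5$ and $x^i=e_2$ for $i>5$. Then $F^i(x)=\frac{17}6e_2$ in the first group and $F^i(x)=\frac{17}6e_1$ in the second. By (1), $sx$ is an equilibrium for every $s\ge0$. The pair $(x,0)$ violates all three properties in Definition 1.

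## 6. Best response dynamics

The continuous best response dynamics are $\dot x=B(x)-x$. In the discrete dynamics, at each step some agents switch to their best responses and the others keep their strategies. We require only that every agent updates infinitely often, which includes simultaneous and sequential updates.

**Theorem 3.** *Let the initial profile be any point of $\mathcal X$.*

1. *Under 2a or 2b, the discrete dynamics converge to $x^\star$.*
2. *Under 2a, 2b or 2d, the continuous dynamics converge exponentially to $x^\star$.*
3. *Under 2c, the continuous dynamics converge exponentially to $x^\star$ if $J^i=\frac12\|x^i\|_{Q^i}^2+f^i(z^i)^\top x^i$ with $Q^i$ symmetric and positive definite.*

Parts 1 and 2 follow directly from the contractions of Theorem 2; see Appendix B. The restriction on costs in part 3 is the one PO impose. In case 2d they also impose it, together with nondegeneracy of the equilibrium, and obtain local stability. Part 2 needs neither restriction.

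## 7. Comparative statics

Let the costs depend on parameters $\pi=[\pi^i]_{i=1}^N$, and suppose that each $\nabla_{x^i}J^i(x^i,z^i,\pi^i)$ is $L$-Lipschitz in $(x^i,z^i,\pi^i)$. Assumption 2 is required only for the reference game $(\pi,G)$. Let $\eta$ be any uniform block P-function constant of that game, which exists by Theorem 1.

**Theorem 4.** *Every equilibrium $\tilde x$ of a perturbed game $(\tilde\pi,\tilde G)$ satisfies*

$$\|\tilde x-x^\star\|^2\le\frac{L^2}{\eta^2}\Big(\|\tilde G-G\|_2^2\,\|\tilde x\|^2+\|\tilde\pi-\pi\|^2\Big).$$

Setting $\tilde G=G$ gives the first bound in Theorem 4 of PO. When $\mathcal X$ is bounded, replacing $\|\tilde x\|$ by $\max_{x\in\mathcal X}\|x\|$ gives the second. The proof is in Appendix C.

## 8. Conclusions

The Parise–Ozdaglar theorem can be proved by comparing two strategy profiles directly, and each of its network conditions yields a contraction. For scalar substitutes, the contraction appears once the best response is damped and distance is measured with $2I+\theta G$. Example 2 shows that the minimum eigenvalue condition does not extend to arbitrary heterogeneous positive definite weights in higher dimension.

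## Appendix A. Proof of Theorem 1

**Strong monotonicity under 2a.** Let $u_i=\|w^i\|$, so that $\|v^i\|\le(Gu)_i$. Summing (2) gives

$$\sum_ip_i\ge\kappa_1\|u\|^2-\kappa_2u^\top Gu\ge\alpha\|w\|^2.$$

**Strong monotonicity under 2c.** Apply the mean value theorem to $t\mapsto w^\top F(y+tw)$. With $K=\tilde K(\hat x)$ for a single point $\hat x\in\mathcal X$, it gives

$$\sum_ip_i\ge\kappa_1\|w\|^2+\sum_{i,j}G_{ij}(w^i)^\top Kw^j.$$

Write the positive semidefinite matrix $G+\lambda I$ as $R^\top R$, and put $a^k=\sum_iR_{ki}w^i$. The double sum equals

$$\sum_k(a^k)^\top Ka^k-\lambda\sum_i(w^i)^\top Kw^i\ \ge\ -\lambda\kappa_2\|w\|^2.$$

This proves part 1.

**The P-properties under 2a or 2b.** Choose $i$ with $\|w^i\|=c_i|w|_c$. By (5), $\theta\|v^i\|\le\delta\|w^i\|$. Also $\|w^i\|\ge|w|_c\ge\|w\|/\|c\|$. Hence (2) gives

$$p_i\ge\kappa_1(1-\delta)\|w^i\|^2\ge\frac{\kappa_1(1-\delta)}{\|c\|^2}\|w\|^2,$$

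so $F$ is a uniform block P-function. For a nonzero $u\in\mathbb R^N$, the same choice of index gives

$$u_i(\Upsilon u)_i\ge\kappa_1|u_i|\Big(|u_i|-\theta\sum_jG_{ij}|u_j|\Big)\ge\kappa_1(1-\delta)u_i^2>0.$$

Since $D^i(x)\succeq\kappa_1I$, part 2 follows.

**The P-properties under 2d.** The matrix $M=I+\theta G$ has unit diagonal and satisfies $\kappa_1M\succeq\alpha I$. Let $u\ne0$ and $s=u^\top Mu>0$. Choose $i$ with $u_i(Mu)_i\ge s/N$. The Cauchy–Schwarz inequality for the inner product defined by $M$ gives

$$(Mu)_i^2=(e_i^\top Mu)^2\le M_{ii}\,s=s.$$

Therefore $u_i^2\ge s/N^2$, and

$$\kappa_1\min\{u_i^2,\ u_i(Mu)_i\}\ge\frac{\kappa_1s}{N^2}\ge\eta\|u\|^2,\qquad \eta:=\frac{\alpha}{N^2}. \tag{7}$$

Taking $u=w$ and using (3), we see that $F$ is a uniform P-function with constant $\eta$.

Now let $A$ be any matrix as in Definition 2. Then $u_i(Au)_i=u_i\big(D^iu_i+K^i(Gu)_i\big)$ with $D^i\ge\kappa_1$ and $K^i\in[0,\kappa_2]$. As in (4), this is at least the left side of (7). So $u_i(Au)_i\ge\eta\|u\|^2$ for the chosen $i$. In particular, every $\nabla F(x)$ is a P-matrix.

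Moreover, $u^\top Au\ge-\kappa_2\|G\|_2\|u\|^2$. Fix $\sigma>0$ with $\sigma\kappa_2\|G\|_2\le\eta/2$, and set $H=e_ie_i^\top+\sigma I$. Then $0\prec H\preceq(1+\sigma)I$ and $u^\top HAu\ge\frac\eta2\|u\|^2$. This proves part 3.

**Part 4.** The largest term of a sum is at least the average. So strong monotonicity with constant $\alpha$ gives the block property with constant $\alpha/N$. Likewise, the block property with constant $\eta$ gives the uniform P-function property with constant $\eta/n$. The last two properties coincide when $n=1$. Together with the preceding paragraphs, this covers all four cases. ∎

## Appendix B. Proof of Theorem 3

**Part 1.** Suppose that $|x-x^\star|_c\le m$ at some step. By Theorem 2, an agent $i$ who updates lands within distance $\delta mc_i$ of $x^{\star i}$. The bound $m$ therefore persists, and it improves to $\delta m$ once every agent has updated. Repeating this argument gives convergence.

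**The continuous dynamics are well defined.** By (2), $B$ is Lipschitz. Thus $\dot x=B(\Pi_{\mathcal X}x)-x$ has a unique global solution, which satisfies

$$x(t)=e^{-t}x(0)+\int_0^te^{s-t}B(\Pi_{\mathcal X}x(s))\,ds.$$

This is an average of points of $\mathcal X$. Hence $x(t)\in\mathcal X$, and the projection can be dropped.

**Part 2.** Let $T$ be the contraction of Theorem 2, with factor $q<1$ in its norm $|\cdot|$. Put $\tau=1$ in cases 2a and 2b. In all three cases the dynamics read $\tau\dot x=T(x)-x$. By variation of constants, the function $g(t)=e^{t/\tau}|x(t)-x^\star|$ satisfies

$$g(t)\le g(0)+\frac q\tau\int_0^tg(s)\,ds.$$

Gronwall's inequality gives $|x(t)-x^\star|\le e^{-(1-q)t/\tau}|x(0)-x^\star|$.

**Part 3.** Let $Q$ be block diagonal with blocks $Q^i$, and let $f(x)=[f^i(z^i(x))]_{i=1}^N$, so that $F(x)=Qx+f(x)$. Define

$$\varphi(a)=\min_{\xi\in\mathcal X}\Big\{\tfrac12\|\xi\|_Q^2+a^\top\xi\Big\}.$$

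The minimizer $\xi(a)$ is the projection of $-Q^{-1}a$ onto $\mathcal X$ in the $Q$-norm, so it is continuous in $a$. The inequalities

$$h^\top\xi(a+h)\le\varphi(a+h)-\varphi(a)\le h^\top\xi(a)$$

then show that $\nabla\varphi(a)=\xi(a)$. Note that $\xi(f(x))=B(x)$.

Put $r=B(x)-x$ and $s=-(F(x)+Qr)^\top r$. Since $F(x)+Qr=QB(x)+f(x)$, optimality of $B(x)$ gives $s\ge0$. The agents' total regret, which is Fukushima's gap function, is

$$V(x)=\tfrac12\|x\|_Q^2+f(x)^\top x-\varphi(f(x))=s+\tfrac12\|r\|_Q^2.$$

Along a trajectory we have $\dot x=r$ and $\dot f=\dot F-Qr$. Strong monotonicity, applied to difference quotients, gives $r^\top\dot F\ge\alpha\|r\|^2$. Therefore

$$\dot V=F^\top r-r^\top\dot f=-s-r^\top\dot F\le-s-\alpha\|r\|^2\le-\min\{1,\,2\alpha/\|Q\|_2\}\,V.$$

Thus $V$ decays exponentially, and so does $\dot x=r$. The trajectory converges exponentially to a point where $B(x)=x$, and that point is $x^\star$. ∎

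## Appendix C. Proof of Theorem 4

Let $\tilde F$ be the game Jacobian of the perturbed game, and let $w=\tilde x-x^\star$. The first-order conditions in the two games give

$$(w^i)^\top F^i(x^\star)\ge0\ge(w^i)^\top\tilde F^i(\tilde x)\qquad\text{for all }i.$$

By the block P-function property, for some $i$,

$$\eta\|w\|^2\le(w^i)^\top\big(F^i(\tilde x)-F^i(x^\star)\big)\le(w^i)^\top\big(F^i(\tilde x)-\tilde F^i(\tilde x)\big)\le\|w\|\,\|F^i(\tilde x)-\tilde F^i(\tilde x)\|.$$

At $\tilde x$, the neighbor aggregates of agent $i$ in the two networks differ by at most $\|\tilde G-G\|_2\|\tilde x\|$. The Lipschitz bound on $\nabla_{x^i}J^i$ now gives the claim. ∎
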